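\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Wilson--Fisher fixed point and universality]{The Wilson--Fisher fixed point and universality\\ from RG flow equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wilson's picture of a second order phase transition for the Wetterich equation of a scalar field in the Local Potential Approximation, with no small parameter and no polynomial truncation. For a large class of regulators and of double-well potentials there is a unique critical temperature. The critical trajectory converges to a non-Gaussian fixed point if $2<d<4$, and to the Gaussian one if $d\geq4$. For $2<d<4$ the critical exponents exist and differ from their mean-field values. For homogeneous threshold functions, which include the optimised and the sharp cut-off, the Wilson--Fisher fixed point is unique and hyperbolic, and for these two cut-offs we obtain a scaling equation of state which is independent of the initial potential. We also find the exact range in which this fixed point exists. The mass regulator of the Lorentzian flow equation lies on the boundary of that range, and it has no smooth Wilson--Fisher fixed point.
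\end{abstract}

\maketitle

\section{Introduction}

In 1971 Wilson iterated an approximate recursion formula on a computer \cite{Wilson}. He saw that in three dimensions, once the temperature is tuned, a quartic potential evolves towards a new scale-invariant shape. The modern explanation of critical phenomena grew out of this observation. The Renormalisation Group (RG) should have a non-Gaussian fixed point with a single unstable direction. All critical theories in a large class should flow to it, and the exponents and the equation of state should depend on the fixed point alone. The same picture underlies the search for asymptotically safe field theories.

Today this programme is often carried out with the Wetterich equation \cite{Wetterich,BTW}, starting from the Local Potential Approximation (LPA). For a real scalar field in $d>2$ dimensions the LPA reads
\begin{equation}\label{eq:LPA}
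k\partial_kU_k(\phi)=-T\,k^d\,F\big(1+k^{-2}U_k''(\phi)\big),\qquad 0<k\le1,\qquad U_1=V .
\end{equation}
Here $U_k$ is the effective potential at scale $k$, in units of the initial scale, and $T>0$ is the temperature (or $\hbar$). The function $F$ encodes the regulator $R_k$. With $k$ normalised by $\inf_p(p^2+R_k(p))=k^2$, the function $-k^dF(\rho)$ equals
$\int k\partial_kR_k\,(p^2+R_k+k^2(\rho-1))^{-1}d^dp$, up to a positive factor and a term independent of $\rho$. The most studied cases belong to the \emph{homogeneous} family
\[
F_m(\rho)=\int_1^\rho s^{m-1}ds,\qquad -1\le m<1 .
\]
Litim's optimised regulator \cite{Litim} gives $m=-1$, and this flow is a Legendre transform of the LPA of the Polchinski equation \cite{Morris05}. The quartic regulator in $d=3$ gives $m=-1/2$ \cite{Morris94}, and the sharp cut-off gives $m=0$ \cite{WH,HH}. For $2<d<4$ the mass regulator $R_k=k^2$ gives $m=(d-2)/2$. This last regulator is the one used in the Lorentzian flow equation of \cite{DDPR}. For instance, in the three-dimensional Minkowski vacuum with squared mass $k^2+U_k''$, the Wick square which drives that flow has expectation value $-(4\pi)^{-1}(k^2+U_k'')^{1/2}$.

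Numerically, \eqref{eq:LPA} is very well understood. For $d=3$ and $m=-1$ one finds a single non-trivial fixed point, with correlation length exponent $\nu\approx0.649562$ \cite{Litim,BJL}. Much less has been proved. D'Angelo and Pinamonti \cite{DP} obtained local solutions of the Lorentzian LPA from the Nash--Moser theorem, and Costeri \cite{Costeri} extended their method to further models. Such results cover a short range of scales and do not reach fixed points. For the Polchinski form of the LPA, Felder \cite{Felder} constructed non-trivial fixed points for $2<d<4$. Lima \cite{Lima} showed that they disappear for $d\ge4$, and that only the double-well one remains for $3\le d<4$. The global dynamics has been analysed for the periodic potentials of the two-dimensional Coulomb gas \cite{GM}. Outside the LPA, non-Gaussian scalar fixed points have been constructed for hierarchical models \cite{BS,KW} and for long-range models close to their critical dimension \cite{BMS,Abdesselam}, and a strongly coupled hierarchical trajectory has been followed to the Gaussian fixed point in $d=4$ \cite{HHW}. To our knowledge, the convergence of a critical $\phi^4$ trajectory of \eqref{eq:LPA} in $d=3$ has not been proved for any regulator.

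In this paper we prove this convergence, together with the rest of the picture described above, for one-component fields in the LPA. It is convenient to work with the dimensionless curvature of the potential. Put
\[
a=\frac{d-2}2,\qquad t=-\log k,\qquad U_k\big(\sqrt T\,k^ax\big)=Tk^d\,u(x,t),\qquad \rho=1+u_{xx}.
\]
Then $u_t=du-axu_x+F(\rho)$, and two derivatives in $x$ give
\begin{equation}\label{eq:flow}
\rho_t=F(\rho)_{xx}-ax\rho_x+2(\rho-1),
\end{equation}
with initial value $\rho(x,0)=1+V''(\sqrt Tx)$.

\subsection{Sturm's theorem in the Angenent formulation}

We use the maximum principle and the local regularity theory of uniformly parabolic equations \cite{LSU} without further comment. The other tool we need is the following.

\begin{theorem}[\cite{Angenent}]\label{thm:sturm}
Let $h$ be a smooth solution of $h_t=c_2h_{xx}+c_1h_x+c_0h$ on $[-1,1]\times[t_0,t_1]$, with smooth coefficients and $c_2>0$. Suppose that $h(\pm1,t)\neq0$ for all $t$. Then for $t>t_0$ the number of zeros of $h(\cdot,t)$ is finite and non-increasing, and it drops strictly across every time at which $h(\cdot,t)$ has a multiple zero.
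\end{theorem}

\subsection{Strategy and summary of results}

\begin{definition}
A smooth function $F$ on $(0,\infty)$ is a \emph{threshold function} if $F(1)=0$, $F'(1)=1$, $F'>0$ and
\[
m(\rho):=1+\rho F''(\rho)/F'(\rho)\in[-1,1].
\]
It is \emph{regular} if, in addition, $F(0+)=-\infty$ and $\rho F'(\rho)$ is bounded on $[1,\infty)$.

A potential $V$ is \emph{admissible} if it is smooth and even, $-1<V''(0)<0$, $V''(\phi)\to\infty$ as $\phi\to\infty$, and $V'''$ is non-negative and polynomially bounded on $[0,\infty)$.
\end{definition}

The bounds on $m(\rho)$ follow from the integral formula for $F$ whenever $k\partial_kR_k\ge0$. The function $F_m$ is regular for $m\le0$. Regularity also holds for every smooth, rapidly decaying regulator with $k\partial_kR_k\geq0$ for which $p^2+R_k$ attains its minimum at some $p\ne0$. An example is $cp^2/(e^{p^2/k^2}-1)$ with $c>2$.

The condition $V'''\geq0$ is the one known from the GHS inequality \cite{EMN}, and $V''>-1$ is needed for \eqref{eq:LPA} to make sense. Every potential $-r\phi^2/2+c_4\phi^4+\dots+c_{2n}\phi^{2n}$ with $0<r<1$ and non-negative $c_j$, not all zero, is admissible, however large the $c_j$ are.

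\begin{definition}
The \emph{Gaussian} fixed point is $\rho\equiv1$. A \emph{Wilson--Fisher} fixed point is a smooth, positive, even, non-constant stationary solution of \eqref{eq:flow} on $\R$ which is non-decreasing on $[0,\infty)$.
\end{definition}

The Wilson--Fisher fixed points are exactly the even fixed points with a double-well potential; see the remark after Lemma \ref{lem:ode}. The linearisation at such a point, on even perturbations, has eigenvalues $\lambda_1>\lambda_2>\cdots$ with $a<\lambda_1<2$ (Proposition \ref{prop:spectrum}). We write $\nu=1/\lambda_1$, so that $\nu>1/2$. We call the fixed point \emph{hyperbolic} if $\lambda_2<0$, that is, if it has exactly one relevant direction and no marginal one.

\begin{theorem}\label{thm:A}
Let $d>2$, let $F$ be regular and let $V$ be admissible. For every $T>0$, equation \eqref{eq:LPA} has a unique solution on $0<k\le1$, in the sense of Section \ref{sec:flow}. As $k\to0$, $U_k-U_k(0)$ converges locally uniformly to a convex function $U^T$. There is a unique $T_c\in(0,\infty)$ with the following properties.
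\begin{enumerate}
\item If $T>T_c$, the squared mass $M(T)^2=\lim_{\phi\to0}2U^T(\phi)/\phi^2$ is positive and finite.
\item If $T<T_c$, the zero set of $U^T$ is an interval $[-\phi_0(T),\phi_0(T)]$ with $0<\phi_0(T)<\infty$.
\item If $T=T_c$, then $\rho(\cdot,t)$ converges in $C^\infty_{\rm loc}$ to a fixed point $\rho_*$. It is Gaussian if $d\ge4$, and it is a Wilson--Fisher fixed point if $d<4$.
\item If $d<4$, then as $T\to T_c$ and as $\phi\to0$, respectively,
\[
M(T)=(T-T_c)^{\nu+o(1)},\quad \phi_0(T)=(T_c-T)^{a\nu+o(1)},\quad U^{T_c}(\phi)\sim c\,|\phi|^{2d/(d-2)},
\]
with $c>0$.
\end{enumerate}
\end{theorem}

In the usual notation, $\gamma=2\nu$, $\beta=\nu(d-2)/2$ and $\delta=(d+2)/(d-2)$. These are the scaling relations with vanishing anomalous dimension, as is appropriate in the LPA.

\begin{theorem}\label{thm:B}
Let $d>2$ and $F=F_m$ with $-1\le m<1$. A Wilson--Fisher fixed point exists if and only if $d<4$ and $m<(d-2)/2$. In that case it is unique and hyperbolic.
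\end{theorem}

\begin{theorem}\label{thm:C}
In Theorem \ref{thm:A}, let $d<4$ and suppose that $\rho_*$ is hyperbolic. Then the critical trajectory converges exponentially fast in $t$, locally uniformly in $x$, and
\[
M(T)\asymp(T-T_c)^\nu,\qquad\phi_0(T)\asymp(T_c-T)^{a\nu}.
\]
There are non-zero functions $\cU_\pm$, depending only on $F$, $d$ and $\rho_*$, and a constant $\kappa=\kappa(V)>0$ such that, with $k_T=\kappa|T-T_c|^\nu$,
\[
\lim_{T\to T_c\pm}\frac{U^T\big(\sqrt T\,k_T^a\,y\big)}{T\,k_T^d}=\cU_\pm(y)\qquad\text{locally uniformly in }y .
\]
In particular, for $F=F_m$ with $-1\le m\le0$ and $2<d<4$, these conclusions hold for every admissible $V$, and $\rho_*$, $\nu$ and $\cU_\pm$ do not depend on $V$.
\end{theorem}

Two questions remain open within the LPA. For non-homogeneous $F$ we prove neither uniqueness nor hyperbolicity of the fixed point. For $F_m$ with $m>0$ we treat the fixed points but not the dynamics.

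The proofs go as follows. In Section \ref{sec:flow} we construct barriers. They show that a trajectory which is too flat ends in the broken phase and one which is too steep ends in the symmetric phase, so the remaining trajectories are precompact. In Section \ref{sec:fixed} we prove Theorem \ref{thm:B}. The main point is that, in suitable scale-invariant variables, the fixed point equation becomes a cooperative system. In Section \ref{sec:critical} we prove convergence of critical trajectories by counting their intersections with stationary solutions, a method which goes back to Matano \cite{Matano}. We then control the flow near the fixed point by invariant cones, as in the theory of inertial manifolds \cite{FST}. The cones are defined in a weighted $L^1$ norm, because the equation degenerates at large fields and a trajectory need not have the growth of the fixed point there. Section \ref{sec:exponents} derives the exponents and the equation of state.

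\section{The flow of the effective potential}\label{sec:flow}

In this section $F$ is regular. Throughout the paper we write $g=1/F'$. This function is non-decreasing, and $g(\rho)\le\rho^2$ for $\rho\ge1$. For regular $F$ we also have $g(0+)=0$, and $g(\rho)\ge c\rho$ for $\rho\geq1$.

Let $\cK$ be the set of smooth, positive, even, polynomially bounded functions on $\R$ which are non-decreasing on $[0,\infty)$ and tend to infinity. \emph{Convergence in $\cK$} means convergence in $C^\infty_{\rm loc}$, with a common polynomial bound, to an element of $\cK$. A \emph{solution} is a smooth solution of \eqref{eq:flow} with $\rho(t):=\rho(\cdot,t)\in\cK$ and with a polynomial bound which is locally uniform in $t$. The even potential $u$ is recovered from $u_{xx}=\rho-1$ and $u_t(0,t)=du(0,t)+F(\rho(0,t))$.

\subsection{Comparison and barriers}

The difference $h=\rho_1-\rho_2$ of two solutions satisfies
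\begin{equation}\label{eq:diff}
h_t=(Dh)_{xx}-axh_x+2h,\qquad D=\int_0^1F'(\rho_2+sh)\,ds ,
\end{equation}
where $D$ is positive, and bounded on bounded time intervals. For a test function $\zeta$ we get
\begin{equation}\label{eq:weak}
\frac d{dt}\int h\zeta=\int h\,\big(D\zeta''+ax\zeta'+(a+2)\zeta\big).
\end{equation}
If $\zeta\ge0$, Kato's inequality gives the same relation with ``$\le$'' for $|h|$ and for $h_+$. Define $\|h\|=\int_0^\infty|h|e^{-x}dx$. The choice $\zeta=e^{-|x|}$, whose kink has the favourable sign, yields
\begin{equation}\label{eq:kato}
\frac d{dt}\|h\|\le\int_0^\infty(D+a+2-ax)\,|h|\,e^{-x}dx
\end{equation}
in the sense of distributions. Hence solutions are determined by their initial values. The estimate for $h_+$ gives the comparison principle on $\R$ for sub- and supersolutions, not necessarily even, which are polynomially bounded and bounded away from zero. By the strong maximum principle, distinct ordered initial values give strictly ordered solutions for $t>0$.

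\begin{lemma}\label{lem:barriers}
There are constants $C_0$ and $L$, depending only on $F$ and $d$, such that the following holds for every $\sigma\in(0,1)$ and every solution with $\rho(0,0)\ge\sigma$.
\begin{enumerate}
\item[(a)] For $\ell>0$ and $t\ge0$, $\ \rho(\tfrac12\ell e^{at},t)\le C_0e^{2t}\big(1+\ell^{-2}+\rho(\ell,0)\big)$.
\item[(b)] Suppose $\rho(\ell,0)\ge B\ge4$. Then $\rho\ge\underline\rho$, where $\underline\rho$ depends only on $\sigma,\ell,B$, tends to $B$ as $x\to\infty$ for each $t$, and satisfies $F(\underline\rho)\ge-Ce^{(d-1)t}$.
\item[(c)] If $\rho(L,0)\le\frac12$, then $\rho(e^{at},t)\le\frac12$ for all $t\ge0$.
\item[(d)] If $\rho(L,t)\ge\frac12$ for all $t\ge0$, then $\rho\ge c(\sigma)>0$ everywhere.
\item[(e)] There is $x_0=x_0(\sigma)>0$ such that $\rho(x_0,0)\ge2$ implies $\rho(0,t)>1$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\Theta(y)=(1-y^2)^{-2}$ satisfies $0<\Theta''\le24\Theta^2$ on $(-1,1)$. Let $\bar\rho=e^{2t}A(t)\Theta(e^{-at}x/\ell)$ with $A\ge1$. Since $F$ is concave and $F'(\bar\rho)\le C/\bar\rho$, we have $F(\bar\rho)_{xx}\le24C\ell^{-2}e^{-2at}\Theta$. Moreover $\bar\rho_t+ax\bar\rho_x-2\bar\rho=e^{2t}A'\Theta$. So $\bar\rho$ is a supersolution if $A'=24C\ell^{-2}e^{-dt}$, and it is infinite on the lateral boundary of its domain. Take $A(0)=1+\rho(\ell,0)$.

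(b) Let $\Psi$ solve $F(\Psi)'=1-\Psi/B$ with $\Psi(0)=1$. Since $F(0+)=-\infty$, it is an increasing bijection from $\R$ to $(0,B)$. We have $F(\Psi(s))\ge s$ for $s\le0$, and $\Psi'$ decays exponentially at $+\infty$. The function $\underline\rho=\Psi(x^2-Y(t))$ is a subsolution if
\[
\big((2a+4/B)x^2-Y'\big)\Psi'\le2(1-1/B)\Psi .
\]
Let $Y'=(d-1)(Y+K)$ and $s=x^2-Y$. The left side is at most $(d-1)(s-K)\Psi'(s)$, so the inequality holds for large $K$. Choose $Y(0)>0$ with $\Psi(\ell^2-Y(0))\le\sigma$.

(c) Let now $\Psi$ be smooth on $(-\infty,1)$, equal to $\frac12$ for $s\le0$ and to $(1-s)^{-2}$ near $s=1$, with $\Psi'>0$ on $(0,1)$. For large $K$,
\[
K\Psi'\ge F(\Psi)''+2(\Psi-1).
\]
Indeed, the right side is negative up to some positive value of $s$, and it is at most $C(1-s)^{-2}$ near $s=1$. Put $X(t)=K/a+e^{at}$ and $\bar\rho=\Psi(|x|-X(t))$. Then $\bar\rho_t+ax\bar\rho_x=(a|x|-X')\Psi'\ge K\Psi'$, so $\bar\rho$ is a supersolution. Take $L=K/a+2$.

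(d) Define $\underline\rho$ on $[-L,L]$ by $F(\underline\rho)=2x^2-K$. The right side of \eqref{eq:flow} at $\underline\rho$ is at least $2-4aL^2g(\underline\rho)$. For large $K$ this is positive and $\underline\rho\le\min(\sigma,\frac12)$. Hence $\rho\ge\underline\rho$ on $[-L,L]$ at all times.

(e) Put $g_0=g(\sigma/2)$, $g_1=g(2)$, $b=g_0/8$ and $A=F(2)-F(\sigma/2)$. With $s=s_0+t$, define $\underline\rho\in[\sigma/2,2]$ by
\[
F(\underline\rho)=F(2)-\Gamma,\qquad\Gamma=A\,(s_0/s)^{b/g_1}e^{-bx^2/s}.
\]
Since $\underline\rho-1\ge-g_1\Gamma$, this is a subsolution provided
\[
g(\underline\rho)\Big(\frac b{g_1s}-(1-2as)\frac{bx^2}{s^2}\Big)\le\frac{2b}s-\frac{4b^2x^2}{s^2}-2g_1 .
\]
This holds for $s\le s_1:=\min\big(\frac1{4a},\frac b{2g_1}\big)$. Choose $s_0<s_1$ with $A(s_0/s_1)^{b/g_1}<F(2)$, and then $x_0>0$ with $Ae^{-bx_0^2/s_0}\ge F(2)-F(\sigma)$. Then $\underline\rho\le\rho$ at $t=0$, and $\underline\rho(0,s_1-s_0)>1$.
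\end{proof}

Part (a) also gives a bound which is uniform in time. If $\rho(x_0,s)\le B$ for $0\le s\le t$, then
\begin{equation}\label{eq:poly}
\rho(x,t)\le C(x_0,B)\,x^{2/a}\big(1+\rho(2x,0)\big),\qquad x\ge x_0 .
\end{equation}
To see this, define $s$ by $e^{as}=2x/x_0$. If $s\le t$, apply (a) from time $t-s$ with $\ell=x_0$. Otherwise apply it from time $0$ with $\ell=2xe^{-at}\ge x_0$.

\subsection{The flow has an infrared limit}

\begin{proposition}\label{prop:global}
Every $\rho_0\in\cK$ is the initial value of a unique solution on $[0,\infty)$. The limit
\[
\cU[\rho_0](y)=\lim_{t\to\infty}e^{-dt}\big(u(e^{at}y,t)-u(0,t)\big)
\]
exists locally uniformly. It is even and convex, it tends to infinity, and $\cU[\rho_0](y)/y^2$ is non-decreasing for $y>0$. If initial values converge in $\cK$, then the solutions converge in $\cK$, locally uniformly in $t$, and the functions $\cU$ converge locally uniformly.
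\end{proposition}

\begin{proof}
Approximate $\rho_0$ from below by smooth even functions, non-decreasing in $|x|$, which agree with $\rho_0$ on $[-n,n]$ and are constant near infinity. In the variable $e^{-at}x$ the equation has no drift, and it is uniformly parabolic while $\rho$ stays in a compact subset of $(0,\infty)$. The barriers in (a) and (b) apply to the resulting bounded solutions. Barrier (b) and comparison with spatially constant solutions show that these solutions are global. They are non-decreasing in $|x|$, by the maximum principle for $\rho_x$ on the half-line. The bounds (a) and (b) are uniform in $n$, so local parabolic estimates give a smooth limit. It lies in $\cK$ by (a), and by (b) with $B$ arbitrary. The same compactness argument, together with uniqueness, gives continuous dependence.

Integrating the equation for $u$ gives
\[
\cU[\rho_0](y)=u(y,0)-u(0,0)+\int_0^\infty e^{-dt}\big[F(\rho(e^{at}y,t))-F(\rho(0,t))\big]dt .
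\]
We have $F(\rho)\le C\log\rho$ for $\rho\geq1$. So by (a) and (b) the bracket lies between $0$ and $Ce^{(d-1)t}$, uniformly for bounded $y$ and along convergent sequences of initial values. This proves existence, continuity and growth of $\cU$. The second derivative of the approximating function is $e^{-2t}(\rho(e^{at}y,t)-1)$. It is at least $-e^{-2t}$ and non-decreasing in $|y|$, which gives the remaining claims.
\end{proof}

It follows from the definitions that
\begin{equation}\label{eq:scaling}
\cU[\rho(t)](y)=e^{dt}\,\cU[\rho(0)](e^{-at}y),\qquad U^T(\sqrt Ty)=T\,\cU\big[1+V''(\sqrt T\,\cdot)\big](y).
\end{equation}

\section{Fixed points}\label{sec:fixed}

In this section $F$ is either regular or homogeneous. In both cases $g(\rho)\ge c\rho^{\epsilon}$ for $\rho\ge1$ and some $\epsilon>0$. We write $g$ also for $g(\rho(x))$, and primes denote derivatives in $x$. With $w=F(\rho)$, the stationary equation is
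\begin{equation}\label{eq:ode}
w''=ax\rho'-2(\rho-1),\qquad\rho'=gw' .
\end{equation}
The energy
\begin{equation}\label{eq:energy}
E=\tfrac12w'^2+\Pi(\rho),\qquad\Pi(\rho)=2\int_1^\rho(s-1)F'(s)\,ds,
\end{equation}
satisfies $E'=axgw'^2\ge0$ for $x\geq0$.

Let $\rho_\sigma$ be the maximal even solution with $\rho_\sigma(0)=\sigma$. For $\sigma\in(0,1)$ we have $w''(0)>0$. Let $I_\sigma=(0,x_\sigma)$ be the largest interval on which $\rho_\sigma$ exists and $\rho_\sigma'>0$. If $x_\sigma<\infty$, then either $\rho_\sigma'(x_\sigma)=0$, and we say that $\rho_\sigma$ \emph{turns}, or $\rho_\sigma\to\infty$ at $x_\sigma$, and we say that it \emph{blows up}. The zeros of $w'$ are simple, because $w'=w''=0$ at a point forces $\rho\equiv1$. Hence turning is an open condition on $\sigma$, and the Wilson--Fisher fixed points are the $\rho_\sigma$ with $\sigma\in(0,1)$ and $x_\sigma=\infty$.

\subsection{Behaviour at large fields}

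On $I_\sigma$ define $\xi=x^2g$ and $\alpha=x\rho'/\rho$. Then $\xi$ is increasing, and \eqref{eq:ode} gives
\begin{equation}\label{eq:alpha}
x\alpha'=\alpha-m(\rho)\alpha^2+\xi\,(a\alpha-2+2/\rho).
\end{equation}

\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item[(a)] If $\alpha\ge2/a+\eps$ on a final segment of $I_\sigma$, with $\eps>0$, then $\rho_\sigma$ blows up. Moreover, $\rho_\sigma$ blows up if and only if $\xi>8/a^2$ and $\alpha>4/a$ at some point of $I_\sigma$. In particular, blow-up is an open condition on $\sigma$.
\item[(b)] A Wilson--Fisher fixed point satisfies $\alpha\to2/a$ and $\rho\sim Ax^{2/a}$ as $x\to\infty$, for some amplitude $A\in(0,\infty)$.
\item[(c)] Distinct Wilson--Fisher fixed points have distinct amplitudes.
\item[(d)] There is no Wilson--Fisher fixed point if $d\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under the first hypothesis $\rho_\sigma$ cannot turn. If $x_\sigma=\infty$, then $\rho\to\infty$ and $w''\ge(a-2/\alpha)x\rho'\ge c\rho'$ for large $x$. Thus $w'\ge c\rho-C$, and eventually $\rho'\ge c'\rho^{1+\epsilon}$, which is impossible for a global solution. Next, \eqref{eq:alpha} gives $\alpha'>0$ whenever $\alpha=4/a$ and $\xi>8/a^2$. So the two stated inequalities persist, and they imply blow-up. Conversely, at a blow-up point $\xi\to\infty$ and $\alpha$ is unbounded.

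(b) Suppose that $\rho$ has a finite limit $\rho_\infty$. Integrating \eqref{eq:ode} gives $w'(x)/x\to-2(\rho_\infty-1)$. As $w'$ is integrable, $\rho_\infty=1$. Then $\liminf E=0<E(0)$, a contradiction. So $\rho\to\infty$.

For small $\eps>0$ and large $x$, \eqref{eq:alpha} gives $x\alpha'\le-1$ if $0<\alpha\le2/a-\eps$, and $\alpha'>0$ if $\alpha=2/a+\eps$. Since $\alpha$ stays positive, the first case cannot occur for large $x$. By (a), neither can $\alpha\geq2/a+\eps$. Hence $\alpha\to2/a$. Finally,
\[
\frac{a\alpha-2}x=\frac{\alpha'}\xi+O\Big(\frac1{x\xi}+\frac1{x\rho}\Big).
\]
The integral of the right side converges at infinity, since $\alpha$ is bounded and $1/\xi$ decreases to zero. So $\log\rho-\frac2a\log x$ converges.

(c) To a fixed point corresponds an even potential $u$ with $u''=\rho-1$ and $du-axu'+F(\rho)=0$. If two amplitudes agree, the difference $H$ of the potentials is $o(x^{d/a})$. It solves $\mathcal AH:=DH''-axH'+dH=0$, with $D$ positive and bounded. We have $\mathcal Ax^{d/a}>0$, and $\mathcal Ae^x<0$ for large $x$. If $H\not\equiv0$, we may assume $H(x_1)=cx_1^{d/a}>0$ at a large point $x_1$. The function $Z=H-cx^{d/a}$ vanishes at $x_1$ and is eventually negative, so $Ze^{-x}$ has a negative minimum $-\eps$ on $(x_1,\infty)$. There $Z+\eps e^x$ has a minimum with value zero, whence $\mathcal A(Z+\eps e^x)\ge0$. This is a contradiction.

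(d) The function $W=xw''-w'$ satisfies $W(0)=0$ and
\begin{equation}\label{eq:W}
W'-axgW=(2a-2)xgw'+ax^2g'w' .
\end{equation}
For $a\ge1$ the right side is non-negative and not identically zero. So $W\ge ce^{cx^2}$ for large $x$. But $W$ is polynomially bounded, by (b) and \eqref{eq:ode}.
\end{proof}

\begin{remark}
A Wilson--Fisher potential is a double well, since $p=u'$ is convex on $(0,\infty)$ with $p'(0)<0$ and $p'\to\infty$. Conversely, consider an even fixed point for which $p$ is first negative and then positive on $(0,\infty)$. With $\mu=\exp(-\int_0^xasg\,ds)\le1$ we have
\[
(\mu p')'=-(a+2)g\mu p,\qquad(\mu w')'=-2\mu p' .
\]
So $\mu p'$ first increases and then decreases. It cannot reach zero while decreasing, or else $p\to-\infty$. Hence $p'$ changes sign once, from negative to positive. In the same way $\mu w'$ increases from zero and then decreases, and it cannot reach zero, because $\rho>1$ at large $x$. So $\rho'>0$ on $(0,\infty)$.
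\end{remark}

\subsection{The linearisation has discrete spectrum}

Let $\rho_*$ be a Wilson--Fisher fixed point, and put
\[
g_*=g(\rho_*),\qquad D_*=1/g_*,\qquad\mu(x)=\exp\Big(-\int_0^xas\,g_*(s)\,ds\Big)\le e^{-cx^2}.
\]
The linearisation of \eqref{eq:flow} is $\mathcal Hh=(D_*h)''-axh'+2h$. For even $h$, it acts on the primitive $P=\int_0^xh$ as
\[
\cL P=(D_*P')'-axP'+(a+2)P=\mu^{-1}(\mu D_*P')'+(a+2)P .
\]
We realise $a+2-\cL$ as the self-adjoint operator on $L^2((0,\infty),\mu\,dx)$ with quadratic form $\int D_*P'^2\mu$. The form domain consists of all $P$ in this space with $P(0)=0$ for which the form is finite.

\begin{proposition}\label{prop:spectrum}
The spectrum of $\cL$ consists of simple eigenvalues $\lambda_1>\lambda_2>\cdots$, and $a<\lambda_1<2$. Let $P_1>0$ be the first normalised eigenfunction and $\eta(x)=\int_x^\infty P_1\mu$. Then $\eta>0$, $\eta'(0)=0$, $|\eta|+|\eta'|+|\eta''|\le Ce^{-cx^2}$, and
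\begin{equation}\label{eq:eta}
D_*\eta''+ax\eta'+(a+2)\eta=\lambda_1\eta .
\end{equation}
\end{proposition}

\begin{proof}
Since $D_*$ is bounded, functions of bounded support are dense in the form domain. For these, an integration by parts gives $\int a^2x^2g_*P^2\mu=\int(aP^2+2axPP')\mu$. Hence
\[
\tfrac12\int a^2x^2g_*P^2\mu\le a\int P^2\mu+2\int D_*P'^2\mu .
\]
So the resolvent is compact. The eigenvalues are simple because of the boundary condition at $0$.

Testing the eigenvalue equation with functions which are constant near infinity gives $\mu D_*P_1'=(a+2-\lambda_1)\eta$. As $\eta'=-P_1\mu$, this is \eqref{eq:eta}. By the Cauchy--Schwarz inequality, $\eta\le C\mu^{1/2}$. Hence $P_1'\le Cg_*\mu^{-1/2}$ and $P_1\le Cxg_*\mu^{-1/2}$. Since $g_*$ is polynomially bounded, the decay follows.

By \eqref{eq:eta}, $\int_0^\infty\eta\,\mathcal Hh=\lambda_1\int_0^\infty\eta h-\eta(0)(D_*h)'(0)$ if $h$ and $(D_*h)'$ are polynomially bounded. Differentiating \eqref{eq:ode} gives $\mathcal H\rho_*'=a\rho_*'$, and $(D_*\rho_*')'(0)=w''(0)>0$. So $\lambda_1>a$. The choice $h=g_*$ gives $\mathcal Hg_*=2g_*-axg_*'$, and so $\lambda_1<2$.
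\end{proof}

\subsection{Existence for homogeneous threshold functions}

\begin{proposition}\label{prop:existence}
Let $F=F_m$ and $0<a<1$. A Wilson--Fisher fixed point exists if and only if $m<a$.
\end{proposition}

\begin{proof}
For $m>0$ put $v=\rho^m/m=w+1/m$ and $G=xv'-bv$, where $b$ is a constant. Since $gv=\rho/m$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:G}
\begin{aligned}
v''&=2+agG+(ab/m-2)\rho,\\
G''&=ax(gG)'+(ab/m-2)x\rho'+(2-b)v'' .
\end{aligned}
\end{equation}

Let $m\ge a$, suppose that a Wilson--Fisher fixed point exists, and take $b=2$. Then $G(0)<0$, $G'(0)=0$, and $G''-axgG'\le axg'G\le0$ as long as $G<0$. Hence $G\le G(0)$ everywhere. It follows that $v''\le2+agG(0)\to-\infty$, which contradicts $v'>0$.

Let now $m<a$. Turning and blow-up are disjoint open conditions on $\sigma\in(0,1)$, so it suffices to show that both occur.

As $\sigma\to1$, the function $\rho_\sigma'/(1-\sigma)$ converges locally uniformly to the solution of $q''=axq'-(2-a)q$ with $q(0)=0$ and $q'(0)=2$. The function $W=xq'-q$ satisfies $W'-axW=-(2-2a)xq$. If $q\ge0$ on $(0,\infty)$, then $(q/x)'=W/x^2\to-\infty$, which is absurd. So $q$ takes negative values, and $\rho_\sigma$ turns for $\sigma$ near $1$.

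Consider next $\sigma\to0$, first for $m\le0$. While $\rho<1$ we have $w''>0$, so $\rho$ reaches $1$ at some $x_1\in I_\sigma$. There $w'^2\ge2\Pi(\sigma)\to\infty$, and integrating \eqref{eq:ode} gives $w'\le(a+2)x_1$. So $\xi=x_1^2$ and $\alpha=x_1w'$ both tend to infinity, and $\rho_\sigma$ blows up by Lemma \ref{lem:ode}(a).

For $0<m<a$ take $b\in(2m/a,2)$. By \eqref{eq:G}, the inequalities $G>0$ and $G'>0$ persist once they hold at a point of $I_\sigma$. They imply $\alpha>b/m>2/a$, and hence blow-up. The function $\tilde v(y)=v(\sqrt{v(0)}\,y)/v(0)$ solves
\[
\tilde v''=2+\sigma\big(ay(\tilde v^{1/m})'-2\tilde v^{1/m}\big),
\]
so it tends to $1+y^2$ in $C^2_{\rm loc}$ as $\sigma\to0$. Therefore $G/v(0)\to(2-b)y^2-b$ in $C^1_{\rm loc}$, and the two inequalities hold at some point of $I_\sigma$ when $\sigma$ is small.
\end{proof}

\begin{remark}
For the mass regulator, $m=a$, there is the stationary solution $\rho=(ax^2)^{1/a}$, but it reaches the singular value $\rho=0$ at the origin. In $d=3$ the quartic truncation of this flow has a non-trivial fixed point, with $u''(0)=-1/4$. By Proposition \ref{prop:existence}, no smooth double-well solution with $\rho>0$ corresponds to it. This should be kept in mind when fixed points of Lorentzian flows are computed by truncation, as in \cite{DDPR}. It is consistent with the observation that $\nu$ degenerates to its large-$N$ value for mass-like regulators \cite{Litim,BPZ}. A similar absence of monotone self-similar profiles is known in dead-core problems \cite{GLS}.
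\end{remark}

\subsection{The fixed point is unique and hyperbolic}

Let $F=F_m$. On $I_\sigma$ define
\[
S=\frac{x(\rho-1)}{w'}=\frac{\xi\,(1-1/\rho)}\alpha,\qquad n=2+(1-m)\alpha,\qquad Q=\xi+S(1-a\xi+2S).
\]
By \eqref{eq:ode} we have $xw''/w'=a\xi-2S$. We obtain the closed system
\begin{equation}\label{eq:system}
x\xi'=n\xi,\qquad xS'=Q,\qquad x\alpha'=\alpha\,(1+a\xi-2S-m\alpha).
\end{equation}
The functions $S$ and $\alpha/\xi$ are smooth in $(\sigma,x)$ up to $x=0$ and even in $x$, with
\begin{equation}\label{eq:initial}
S(0)=-\tfrac12,\qquad(\alpha/\xi)(0)=2(1-\sigma)/\sigma .
\end{equation}
Moreover $\sqrt\xi=x\sqrt g$ is a smooth coordinate up to $x=0$. Along a Wilson--Fisher fixed point, Lemma \ref{lem:ode}(b) gives $S\sim a\xi/2$ at infinity.

\begin{lemma}\label{lem:Q}
Along a Wilson--Fisher fixed point, $Q>0$ for all $x>0$.
\end{lemma}

\begin{proof}
From \eqref{eq:system},
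\[
xQ'=(1-a\xi+4S)Q+(1-aS)n\xi .
\]
Expanding at the origin gives $Q=\frac{2+a}3\xi+O(x^4)$, which is positive for small $x>0$. Notice that $Q=S(1+2S)>0$ whenever $S=1/a$. At a first positive zero of $Q$ we would have $Q'\le0$, and hence $S>1/a$ and $Q'<0$. The solution would then enter the region $\{Q<0,\ S>1/a\}$. It cannot leave through $S=1/a$, where $Q>0$, nor through $Q=0$, where $Q'<0$. So $S$ would decrease from then on, contradicting $S\to\infty$.
\end{proof}

\begin{proposition}\label{prop:unique}
For $F=F_m$ there is at most one Wilson--Fisher fixed point, and it satisfies $\lambda_2<0$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that $\sigma_1<\sigma_2$ give two such fixed points. Regard all quantities as functions of $\xi\in(0,\infty)$, and put $X=\log(\alpha_1/\alpha_2)$ and $Y=S_2-S_1$. From \eqref{eq:system},
\begin{equation}\label{eq:coop}
\begin{aligned}
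\xi\frac{dX}{d\xi}&=c(\xi)X+\frac2{n_1}Y,\\
\xi\frac{dY}{d\xi}&=\frac{1-a\xi+2S_1+2S_2}{n_2}\,Y+\frac{(1-m)Q_1}{n_1n_2}\,(\alpha_1-\alpha_2),
\end{aligned}
\end{equation}
where $c$ is continuous. By Lemma \ref{lem:Q}, the last term is a positive multiple of $X$, so the system is cooperative. By \eqref{eq:initial}, $X(0+)>0$ and $Y(0+)=0$, and the coefficient of $Y$ in the second equation tends to $-\frac12$ as $\xi\to0$. The integrating factor of that equation therefore vanishes at $\xi=0$, and $Y>0$ for small $\xi$. By cooperativity, $X$ and $Y$ stay positive for all $\xi$.

For large $\xi$ the coefficient of $Y$ is at least $c'\xi$ with $c'>0$, because $S_i\sim a\xi/2$ and $n_2$ is bounded. So $Y$ grows exponentially in $\xi$. This contradicts $Y=O(\xi)$.

\emph{Hyperbolicity.} Let $\rho_*=\rho_{\sigma_*}$. Now put $X=-\partial_\sigma\log\alpha$ and $Y=\partial_\sigma S$, with the derivatives taken at $\sigma=\sigma_*$ and at fixed $\xi$. They satisfy \eqref{eq:coop}, with both indices referring to $\rho_*$ and with $\alpha X$ in place of $\alpha_1-\alpha_2$. Again $X(0+)>0$ and $Y(0+)=0$. So $X,Y>0$, and in the variable $x$
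\[
xY'\ge(1-a\xi+4S)Y=(1+a\xi-2xw''/w')\,Y .
\]
Integrating, we find
\begin{equation}\label{eq:Ygrowth}
Y\ge\frac{cx}{\mu\,w'^2},\qquad x\ge1 .
\end{equation}

Let $h=\partial_\sigma\rho_\sigma$ at $\sigma_*$ and at fixed $x$, and let $P=\int_0^xh$. Integrating \eqref{eq:ode} once and differentiating in $\sigma$ gives $(D_*h)'=axh-(a+2)P$, that is, $\cL P=0$. At fixed $x$ we have $\partial_\sigma\log\xi=(1-m)h/\rho_*$. So the chain rule gives
\begin{align}
x\Big(\frac h{\rho_*}\Big)'&=-\alpha X+\frac{(1-m)x\alpha'}{n}\,\frac h{\rho_*},\label{eq:chain1}\\
\frac{xh-S\,(axh-(a+2)P)}{w'}&=Y+\frac{(1-m)Q}{n}\,\frac h{\rho_*}.\label{eq:chain2}
\end{align}

By \eqref{eq:chain1}, $h'<0$ at every positive zero of $h$. So $h$ has at most one positive zero, and by Rolle's theorem the same is true of $P$. Suppose that $\lambda_2>0$. By the min-max principle, the Dirichlet problem for $\cL$ on a long bounded interval $(0,R)$ then has two positive eigenvalues. Sturm's comparison theorem gives two zeros of $P$ in $(0,R)$, a contradiction.

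Suppose finally that $0$ is an eigenvalue. Then $P$ is an eigenfunction, so it lies in the form domain. By Lemma \ref{lem:ode}(b), the functions $w'$ and $g_*$ are bounded above and below by powers of $x$ for $x\ge1$, and $S$ and $Q$ are polynomially bounded. So \eqref{eq:chain2} gives $\int_1^\infty x^{-N}Y^2\mu<\infty$ for some $N$. This contradicts \eqref{eq:Ygrowth}. Hence $\lambda_2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Lemma \ref{lem:ode}(d) with Propositions \ref{prop:existence} and \ref{prop:unique}.
\end{proof}

\section{Critical trajectories}\label{sec:critical}

From now on $F$ is regular.

\begin{definition}
A solution, or its initial value, is \emph{symmetric} if $\rho(0,s)>1$ for some $s$. It is \emph{broken} if $\rho(L,s)<\frac12$ for some $s$. Otherwise it is \emph{critical}.
\end{definition}

The first two conditions are open under convergence in $\cK$. Comparison with spatially constant solutions, and Lemma \ref{lem:barriers}(c), give respectively
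\begin{equation}\label{eq:phases}
\begin{aligned}
\rho(0,s)>1\quad&\Longrightarrow\quad\cU[\rho(0)](y)\ge\tfrac12e^{-2s}\big(\rho(0,s)-1\big)y^2,\\
\rho(L,s)<\tfrac12\quad&\Longrightarrow\quad\cU[\rho(0)](y)=0\ \text{ for }|y|\le e^{-as}.
\end{aligned}
\end{equation}
So the two conditions exclude each other. A Wilson--Fisher fixed point lies in $\cK$, and by Lemma \ref{lem:ode}(b)
\begin{equation}\label{eq:Ustar}
\cU[\rho_*](y)=A_*|y|^{d/a},\qquad A_*>0 .
\end{equation}
In particular it is critical.

\subsection{Critical solutions converge}

\begin{proposition}\label{prop:convergence}
A critical solution has a polynomial bound which is uniform in time, and it converges in $C^\infty_{\rm loc}$ as $t\to\infty$. The limit is the Gaussian fixed point if $d\ge4$, and a Wilson--Fisher fixed point if $d<4$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} By Lemma \ref{lem:barriers}(d), $\rho\ge c>0$. By Lemma \ref{lem:barriers}(e), applied from an arbitrary initial time, $\rho(x_0,t)<2$ for a fixed $x_0>0$ and all $t$. Then \eqref{eq:poly} gives the uniform bound. Parabolic estimates show that the time translates of $\rho$ are precompact in $C^\infty_{\rm loc}$.

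\emph{Step 2: $\rho(0,t)$ converges.} Suppose that its lower and upper limits satisfy $0<\sigma_-<\sigma_+\le1$. We shall find $\sigma\in(\sigma_-,\sigma_+)$ and a smooth function $X(t)>0$ such that, for all large $t$, the solution $\rho_\sigma$ exists on $[0,X(t)]$ and
\begin{equation}\label{eq:boundary}
\rho(X(t),t)\ne\rho_\sigma(X(t)).
\end{equation}
Theorem \ref{thm:sturm} then applies to $\rho-\rho_\sigma$ in the variable $x/X(t)$. This even function has a multiple zero at the origin whenever $\rho(0,t)=\sigma$. That happens at arbitrarily large times, so the number of zeros would drop infinitely often, which is impossible.

The energy \eqref{eq:energy} increases strictly along $\rho_{\sigma_-}$ near the origin. By continuity there is an interval $J=(\sigma_-,\sigma_-+\eps)\subset(\sigma_-,\sigma_+)$ such that, for $\sigma\in J$, the energy of $\rho_\sigma$ exceeds $\Pi(\sigma_-)$ at some point of $I_\sigma$. There are three cases.

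If $\rho_\sigma$ blows up for some $\sigma\in J$, take a constant $X$ close to $x_\sigma$. Then \eqref{eq:boundary} holds by Step 1.

Suppose that $\rho_\sigma$ turns for some $\sigma\in J$. Then $E(x_\sigma)=\Pi(\rho_\sigma(x_\sigma))>\Pi(\sigma_-)$. Since $\Pi$ decreases on $(0,1)$ and increases on $(1,\infty)$, the number $E(x_\sigma)$ is the maximum of $\Pi$ on $[\sigma_-,\rho_\sigma(x_\sigma)]$. After $x_\sigma$ the energy exceeds this maximum and keeps increasing. So, away from $x_\sigma$, $w'$ is negative and bounded away from zero while $\rho_\sigma\ge\sigma_-$. Hence $\rho_\sigma(X)<\sigma_-$ at some point $X$. As $\rho(X,t)\ge\rho(0,t)$, we get \eqref{eq:boundary}.

In the remaining case every $\sigma\in J$ gives a Wilson--Fisher fixed point, with amplitude $A_\sigma$. The functions $y\mapsto e^{-2t}\rho(e^{at}y,t)$ are monotone on $(0,\infty)$, and by Proposition \ref{prop:global} they converge as distributions. So they converge at some point $y>0$. At that point $e^{-2t}\rho_\sigma(e^{at}y)\to A_\sigma y^{2/a}$. By Lemma \ref{lem:ode}(c) we can choose $\sigma\in J$ for which the two limits differ. Then $X(t)=e^{at}y$ satisfies \eqref{eq:boundary}.

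\emph{Step 3: the limit.} Let $\rho(0,t)\to\sigma\in(0,1]$, and let $\tilde\rho$ be a limit of translates $\rho(\cdot,t_n+\cdot)$ with $t_n\to\infty$. Then $\tilde\rho-\rho_\sigma$ has a multiple zero at the origin at every time. Suppose it is non-zero at a point $(X,t)$, with $X>0$ in the domain of $\rho_\sigma$. Then Theorem \ref{thm:sturm}, on $[-X,X]$ and for times near $t$, gives a contradiction. So $\tilde\rho=\rho_\sigma$ on that domain, which must then be $\R$. Hence $\rho(t)\to\rho_\sigma$, and $\rho_\sigma$ is Gaussian or Wilson--Fisher. For $d\ge4$ it is Gaussian, by Lemma \ref{lem:ode}(d).

\emph{Step 4: the Gaussian limit is impossible for $a<1$.} The function $q=\rho_x$ solves $q_t=(F'(\rho)q)_{xx}-axq_x+(2-a)q$, and it is positive for $x,t>0$. Let $\theta=x(1-x^2/R^2)e^{-ax^2/2}$. Since $\theta'(R)<0$,
\[
\frac d{dt}\int_0^Rq\theta\ge\int_0^Rq\,\big(F'(\rho)\theta''+ax\theta'+2\theta\big).
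\]
A computation gives
\[
\theta''+ax\theta'+2\theta=xe^{-ax^2/2}\Big[(2-2a)\Big(1-\frac{x^2}{R^2}\Big)+2a\frac{x^2}{R^2}-\frac6{R^2}\Big].
\]
For a fixed large $R$ this is at least $cx$ on $[0,R]$, while $|\theta''|\le Cx$. If $\rho\to1$, the positive quantity $\int_0^Rq\theta$ would be eventually non-decreasing, and it would also tend to zero.
\end{proof}

\subsection{The flow near a Wilson--Fisher fixed point}

Fix such a fixed point $\rho_*$ and write $\lambda=\lambda_1$. Define
\[
\Delta(\rho)=\sup_{x\ge0}e^{-x}|\rho(x)-\rho_*(x)|,\qquad\av h=\int_0^\infty h\eta,\qquad\zeta_0(x)=(1-x^2)_+^3 .
\]

\begin{lemma}\label{lem:cone}
There are positive constants $\Delta_0,C,K$ with $CK\Delta_0\le\lambda/2$ and the following properties. Let $\rho_1,\rho_2$ be solutions with $\Delta(t):=\Delta(\rho_1(t))+\Delta(\rho_2(t))\le\Delta_0$ on a time interval starting at $t_0$, and let $h=\rho_1-\rho_2$. On that interval:
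\begin{enumerate}
\item[(a)] $\big|\frac d{dt}\av h-\lambda\av h\big|\le C\Delta(t)\|h\|$.
\item[(b)] If $h>0$, then $\|h\|\le K\av h$ for $t\ge t_0+1+\log\big(\|h(t_0)\|/\int_0^1h(t_0)\zeta_0\big)$.
\item[(c)] Suppose that $\lambda_2<0$. There are a norm $\cN$ equivalent to $\|\cdot\|$ and positive constants $K',C',c$ with $C'\Delta_0\le\lambda/2$, all independent of the solutions, such that the cone $\{\cN(h)\le K'|\av h|\}$ is forward invariant. Outside the cone, $\frac d{dt}\cN(h)\le-c\,\cN(h)$. Inside it, $\big|\frac d{dt}\av h-\lambda\av h\big|\le C'\Delta(t)|\av h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first fix all other constants under the assumption $\Delta(t)\le\rho_*(0)/2$, and we choose $\Delta_0$ last. Under this assumption $\rho_i\ge\rho_*(0)/2$. So the coefficient $D$ in \eqref{eq:diff} is bounded, it is bounded below on compact sets, and
\begin{equation}\label{eq:DD}
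|D-D_*|\le C\Delta(t)\,e^{x},\qquad x\geq0 .
\end{equation}

(a) By \eqref{eq:weak} and \eqref{eq:eta}, $\frac d{dt}\av h-\lambda\av h=\int_0^\infty(D-D_*)h\eta''$. Now use \eqref{eq:DD} and the decay of $\eta''$.

(b) We have $D\zeta_0''+ax\zeta_0'+(a+2)\zeta_0\ge-C_1\zeta_0$ for some $C_1>0$, because the first term dominates near $x=1$. So $\frac d{dt}\int_0^1h\zeta_0\ge-C_1\int_0^1h\zeta_0$. The factor $D+a+2-ax$ in \eqref{eq:kato} tends to $-\infty$, and $\eta>0$. Hence there is $K$ such that
\[
\frac d{dt}\|h\|\le-(C_1+2)\|h\|+K\av h .
\]
While $\|h\|\ge K\av h$, the ratio $\|h\|/\int_0^1h\zeta_0$ decreases at least like $e^{-t}$. This ratio always exceeds $1/e$, so $\|h\|\le K\av h$ is reached by the stated time. The inequality persists if $CK\Delta_0\le\lambda/2$, since at equality $\|h\|$ is decreasing and, by (a), $\av h$ is increasing.

(c) Let $P=\int_0^xh$, so that $|P|\le e^x\|h\|$. Put
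\[
\cE=\int_0^\infty P^2\mu\le C\|h\|^2,\qquad J_R=\int_0^RD_*h^2\mu .
\]
From $P_t=(Dh)_x-axh+(a+2)P$ and \eqref{eq:DD} we get
\begin{align*}
\frac12\frac{d\cE}{dt}&=-\int_0^\infty Dh^2\mu+\int_0^\infty axg_*(D-D_*)hP\mu+(a+2)\cE\\
&\le-(1-C_R\Delta)J_R+C\Delta\|h\|^2+(a+2)\cE .
\end{align*}
The function $\tilde P(x)=P(\min(x,R))$ lies in the form domain. So the spectral theorem gives
\[
J_R\ge(a+2-\lambda_2)\int\tilde P^2\mu-(\lambda_1-\lambda_2)\Big(\int\tilde PP_1\mu\Big)^2 .
\]
We have $\int PP_1\mu=\av h$, and the $L^2(\mu)$ norm of $P-\tilde P$ is $o(1)\|h\|$ as $R\to\infty$, uniformly in $h$. Define $\vartheta>0$ by $1-2\vartheta=(a+2)/(a+2-\lambda_2)$. It follows that
\[
(a+2)\cE\le(1-2\vartheta)J_R+C\av h^2+\eps_R\|h\|^2,\qquad\eps_R\to0 .
\]
Thus, if $C_R\Delta_0\le\vartheta$,
\[
\frac12\frac{d\cE}{dt}\le-\vartheta J_R+C\av h^2+(\eps_R+C\Delta_0)\|h\|^2 .
\]

On the other hand, \eqref{eq:kato} gives $\frac d{dt}\|h\|\le-2\|h\|+C\int_0^{R_0}|h|$ for a fixed $R_0$. So $\frac12\frac d{dt}\|h\|^2\le-\|h\|^2+C_2J_R$ for all $R\ge R_0$, with $C_2$ independent of $R$. Set $\cN^2=\|h\|^2+(C_2/\vartheta)\cE$. Taking first $R$ large and then $\Delta_0$ small, we obtain
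\[
\frac12\frac d{dt}\cN^2\le-\frac12\|h\|^2+C_3\av h^2\le-2c\,\cN^2+C_3\av h^2 .
\]
Choose $K'^2=C_3/c$. This gives the decay outside the cone, and (a) gives the estimate inside it, with $C'=CK'$. Reduce $\Delta_0$ so that $C'\Delta_0\le\lambda/2$. In the region $K'|\av h|\le\cN\le2K'|\av h|$, the norm $\cN$ then decreases and $|\av h|$ does not. Since also $h=0$ is preserved, the cone is invariant.
\end{proof}

We shall also use an interpolation inequality. If a solution satisfies $\Delta(\rho(s))\le\Delta_0$ for $s\in[t-1,t]$, then
\begin{equation}\label{eq:interp}
\Delta(\rho(t))\le C\|\rho(t)-\rho_*\|^{1/2}.
\end{equation}
To prove it, we may assume that $\eps=\|\rho(t)-\rho_*\|^{1/2}$ lies in $(0,1]$. The mean of $|\rho-\rho_*|$ over a subinterval of $[0,\infty)$ of length $\eps$ with endpoint $x$ is at most $e^{x+1}\eps$. Also $\rho_*'\le Ce^x$. For $x\ge1$, monotonicity places $\rho(x,t)$ between its means over $[x-\eps,x]$ and $[x,x+\eps]$, and the bound follows. For $x\le1$ we use instead the uniform Lipschitz bound for $\rho(t)$ on $[0,2]$ given by interior parabolic estimates.

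\subsection{The critical temperature is unique}

\begin{proposition}\label{prop:unordered}
Two critical solutions with $\rho_1(0)\ge\rho_2(0)$ on $\R$ coincide.
\end{proposition}

\begin{proof}
Otherwise $h=\rho_1-\rho_2>0$ for $t>0$. Let $d\ge4$, so that both solutions tend to $1$. The function $\theta=(1-x^2/4)e^{-ax^2/2}$ satisfies
\[
\theta''+ax\theta'+(a+2)\theta=\tfrac12\big(3+(a-1)x^2\big)e^{-ax^2/2}>0 .
\]
As in Step 4 above, $\int_0^2h\theta$ is eventually non-decreasing. This contradicts $h\to0$.

Let $d<4$, and let $\rho_{1*}\ge\rho_{2*}$ be the limits. If they agree, Lemma \ref{lem:cone}(a) and (b) show that $\av h$ grows exponentially, which is impossible. If they differ, they are strictly ordered, and by Lemma \ref{lem:ode}(c) so are their amplitudes. Hence $\rho_{1*}(x)\ge\rho_{2*}(x+\eps)$ on $\R$ for some $\eps>0$. The function $\rho_{2*}(x+\eps e^{at})$ solves \eqref{eq:flow}. By comparison, $\rho_{1*}(0)\ge\rho_{2*}(\eps e^{at})$ for all $t$. But the right side tends to infinity.
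\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, except part (4)]
Existence, uniqueness and the infrared limit are given by Proposition \ref{prop:global}. The initial values $1+V''(\sqrt Tx)$ depend continuously on $T$ in $\cK$. They are ordered and pairwise distinct, and they all have the minimum $\sigma=1+V''(0)\in(0,1)$. For large $T$ they are symmetric, by Lemma \ref{lem:barriers}(e).

For small $T$ they are broken. Otherwise Lemma \ref{lem:barriers}(d) gives a uniform lower bound along a sequence $T\to0$. By \eqref{eq:kato}, these solutions converge in $\|\cdot\|$ to $1-(1-\sigma)e^{2t}$, as long as this is positive. It takes a value in $(0,\frac12)$, which contradicts $\rho\ge\frac12$ on $[L,\infty)$.

By openness and comparison, the broken and the symmetric temperatures form intervals $(0,T_1)$ and $(T_2,\infty)$ with $T_1\le T_2$. By Proposition \ref{prop:unordered}, $T_1=T_2=:T_c$. Parts (1) and (2) follow from \eqref{eq:phases} and Proposition \ref{prop:global}. Part (3) is Proposition \ref{prop:convergence}.
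\end{proof}

\section{Critical exponents and universality}\label{sec:exponents}

Let $d<4$. Write $\tau=T-T_c$, let $\rho^\tau$ be the corresponding solution, and let $\rho_*$ be the limit of $\rho^0(t)$. Put
\[
\eps(t)=\|\rho^0(t)-\rho_*\|^{1/2},
\]
which tends to zero. Fix $t_0\ge1$ such that $\Delta(\rho^0(t))\le\Delta_0/4$ for $t\ge t_0-1$. For small $\tau\ne0$, let $t_\tau\le\infty$ be the first time after $t_0-1$ at which $\Delta(\rho^\tau(t))=\Delta_0/2$. By continuous dependence, $t_\tau\to\infty$ as $\tau\to0$.

\subsection{The time spent near the fixed point}

The quotients $h^\tau=(\rho^\tau-\rho^0)/\tau$ are non-negative. They solve \eqref{eq:diff} with coefficients which converge to $F'(\rho^0)$ in $C^\infty_{\rm loc}$. Their initial values converge in $C^\infty_{\rm loc}$, with a common polynomial bound, to $xV'''(\sqrt{T_c}\,x)/(2\sqrt{T_c})$, which is not identically zero. By \eqref{eq:weak}, the integrals $\int h^\tau e^{-|x|/2}dx$ are bounded on bounded time intervals. Local parabolic estimates give compactness, and \eqref{eq:kato} gives uniqueness of the limit. So $h^\tau(t)$ converges, locally uniformly and in $\|\cdot\|$, to a solution $h^0(t)$ of the linearised equation. It is positive for $t>0$. For $t>0$ and small $\tau$, including $\tau=0$, set
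\[
b_\tau(t)=\log\av{h^\tau(t)}-\lambda t .
\]

\begin{proposition}\label{prop:exit}
There are constants $t_1$ and $C$ such that, for small $\tau\neq0$, the time $t_\tau$ is finite and, for $t_1\le t\le t_\tau$,
\begin{equation}\label{eq:exit1}
\|\rho^\tau(t)-\rho^0(t)\|\le Ce^{-\lambda(t_\tau-t)/2},\qquad
\Delta(\rho^\tau(t))+|b_\tau'(t)|\le C\eps(t)+Ce^{-\lambda(t_\tau-t)/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:exit2}
\big|\lambda t_\tau+\log|\tau|\big|\le C+C\int_{t_1}^{t_\tau}\eps(t)\,dt .
\end{equation}
Finally, $M(T)\asymp e^{-t_\tau}$ for $\tau>0$, and $\phi_0(T)\asymp e^{-at_\tau}$ for $\tau<0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cone} to the ordered pair formed by $\rho^\tau$ and $\rho^0$. Since $h^\tau(t_0)\to h^0(t_0)>0$, there is $t_1\ge t_0$, independent of $\tau$, such that on $[t_1,t_\tau)$
\[
\|h^\tau\|\le K\av{h^\tau},\qquad|b_\tau'|\le CK\Delta(t)\le\lambda/2 .
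\]
So $\av{h^\tau}$ grows at least at the rate $\lambda/2$. On the same interval $|\tau|\av{h^\tau}\le C\Delta_0$. This shows that $t_\tau$ is finite, and it gives the first bound in \eqref{eq:exit1}. The second follows from \eqref{eq:interp}, applied to both solutions.

At time $t_\tau$, inequality \eqref{eq:interp} gives $\|\rho^\tau-\rho_*\|\ge c$, while $\eps(t_\tau)\to0$. Hence $|\tau|\av{h^\tau(t_\tau)}\asymp1$. As $b_\tau(t_1)$ is bounded, integrating the bound on $b_\tau'$ proves \eqref{eq:exit2}.

We claim that, for each fixed $s\geq0$, the states $\rho^\tau(t_\tau-s)$ are precompact in $\cK$ as $\tau\to0$. They have a common polynomial bound by \eqref{eq:poly}, and they are bounded below. So they are precompact in $C^\infty_{\rm loc}$ by interior estimates. It remains to check that their limits tend to infinity. Given $B\geq4$, choose $\ell$ with $\rho_*(\ell)>B$. By \eqref{eq:exit1}, there is a fixed $s'>s$ with $\rho^\tau(\ell,t_\tau-s')\ge B$ for all small $\tau$. Lemma \ref{lem:barriers}(b), applied from time $t_\tau-s'$, shows that every limit is at least $B$ at infinity. This proves the claim.

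Let $\hat\rho$ be the limit of $\rho^\tau(t_\tau)$ along a sequence $\tau\to0$ of constant sign. Since $\Delta(\hat\rho)=\Delta_0/2$, we have $\hat\rho\ne\rho_*$. If $\tau>0$, then $\hat\rho\ge\rho_*$. By comparison $\hat\rho$ is not broken, and by Proposition \ref{prop:unordered} it is not critical, so it is symmetric. By \eqref{eq:phases} and Proposition \ref{prop:global}, we then have $\cU[\rho^\tau(t_\tau)](y)\asymp y^2$ for $|y|\le1$, uniformly along the sequence. If $\tau<0$, then $\hat\rho$ is broken in the same way. In that case the length of the zero set of $\cU[\rho^\tau(t_\tau)]$ is bounded below by \eqref{eq:phases}, and it is bounded above because $\cU[\hat\rho]$ tends to infinity. Every sequence $\tau\to0$ has such a subsequence, so these bounds hold for all small $\tau$. The last assertion now follows from \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, part (4)]
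Since $\eps(t)\to0$, estimate \eqref{eq:exit2} gives $t_\tau=(\nu+o(1))\log(1/|\tau|)$. This proves the statements on $M$ and $\phi_0$. Next, $\rho^0(t)\to\rho_*$ in $\cK$. So \eqref{eq:scaling} and \eqref{eq:Ustar} give $e^{dt}\cU[\rho^0(0)](e^{-at})\to A_*$. This is the stated behaviour of $U^{T_c}$, since $d/a=2d/(d-2)$.
\end{proof}

\subsection{The scaling limit is universal}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Lemma \ref{lem:cone}(c) to $h=\rho^0-\rho_*$ for $t\ge t_0$. If $h$ is ever in the cone, then either it vanishes from then on, or $|\av h|$ grows exponentially. The second alternative is impossible. Hence $\eps(t)\le Ce^{-ct}$, and \eqref{eq:interp} gives the exponential convergence. By \eqref{eq:exit2}, $t_\tau=\nu\log(1/|\tau|)+O(1)$. Proposition \ref{prop:exit} then gives the two-sided bounds on $M$ and $\phi_0$.

Letting $\tau\to0$ in the integrated form of \eqref{eq:exit1}, we see that $b_0(t)$ has a finite limit $b_\infty$ as $t\to\infty$. Define $s_\tau$ by
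\[
|\tau|\,e^{b_\infty+\lambda s_\tau}=1 .
\]
Then $s_\tau=t_\tau+O(1)$, and $e^{-s_\tau}=\kappa|\tau|^\nu=k_T$ with $\kappa=e^{\nu b_\infty}$. For fixed $t'\ge t_1$, fixed sufficiently negative $t$, and small $\tau$, estimate \eqref{eq:exit1} gives
\[
|b_\tau(s_\tau+t)-b_\tau(t')|\le Ce^{-ct'}+Ce^{\lambda t/4}.
\]
By the precompactness shown above and a diagonal argument, every sequence $\tau\to0\pm$ has a subsequence along which $\rho^\tau(s_\tau+t)$ converges in $\cK$ for all $t\in\R$. The limit is a solution $\rho_\pm(t)$. Letting first $\tau\to0$ and then $t'\to\infty$, we find that, as $t\to-\infty$,
\begin{equation}\label{eq:ancient}
\av{\rho_\pm(t)-\rho_*}=\pm e^{\lambda t}(1+o(1)),\qquad\|\rho_\pm(t)-\rho_*\|+\Delta(\rho_\pm(t))=O(e^{\lambda t/4}).
\end{equation}

For each sign, at most one solution defined for all $t\in\R$ satisfies \eqref{eq:ancient}. Indeed, let $h$ be the difference of two of them. Lemma \ref{lem:cone}(c) applies on some half-line $(-\infty,t_2]$. If $h$ were outside the cone at a time in this half-line, it would be outside at all earlier times. Then $\cN(h)$ would be positive and non-increasing up to that time, contradicting $\cN(h(t))\to0$ as $t\to-\infty$. So $h$ lies in the cone. Since $\Delta(t)$ is integrable at $-\infty$,
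\[
e^{-\lambda t}|\av{h(t)}|\le Ce^{-\lambda t'}|\av{h(t')}|,\qquad t'\le t\le t_2 .
\]
By \eqref{eq:ancient} the right side tends to zero as $t'\to-\infty$. So $\av h=0$ on the half-line. The cone condition gives $h=0$ there, and hence at all times.

The conditions \eqref{eq:ancient} do not involve $V$. So $\rho_\pm$ depend only on $F$, $d$ and $\rho_*$, and $\rho^\tau(s_\tau)\to\rho_\pm(0)$ in $\cK$ as $\tau\to0\pm$. Set $\cU_\pm=\cU[\rho_\pm(0)]$. By \eqref{eq:scaling} and Proposition \ref{prop:global},
\[
\frac{U^T\big(\sqrt T\,k_T^a\,y\big)}{T\,k_T^d}=\cU[\rho^\tau(s_\tau)](y)\longrightarrow\cU_\pm(y)
\]
locally uniformly, and $\cU_\pm$ tend to infinity. The last statement of the theorem follows from Theorem \ref{thm:B}.
\end{proof}

\begin{remark}
The solutions $\rho_\pm$ are the two renormalised trajectories. They exist on all scales $0<k<\infty$, and they tend to the interacting fixed point as $k\to\infty$. The proof shows that they are the continuum limits of all the near-critical flows considered above. In this sense, within the LPA, they are asymptotically safe theories with a single free scale.
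\end{remark}

\end{document}
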